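\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\dto{\overset{\mathrm d}{\longrightarrow}}
\newcommand\pto{\overset{\mathrm p}{\longrightarrow}}
\newcommand\ii{\mathrm i}
\newcommand\dd{\,\mathrm d}
\newcommand\eps{\varepsilon}
\newcommand\TR{\Upsilon}
\newcommand\hTR{\widehat\Upsilon}
\newcommand\BST{\mathcal B}
\newcommand\hBST{\widehat{\mathcal B}}
\newcommand\sE{\mathsf E}
\newcommand\sV{\mathsf V}
\newcommand\sC{\mathsf C}
\newcommand\sX{\mathsf X}
\newcommand\hb{\hat\beta}
\newcommand\hg{\hat\gamma}

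\title[Fringe trees of compressed trees: a short proof]
{A short proof of the central limit theorems for fringe trees of
Patricia tries and compressed binary search trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Janson showed that the number of fringe trees of a given shape is
asymptotically normal in a random Patricia trie (extending work of
Ischebeck) and in a compressed binary search tree, by applying two
general theorems on additive functionals. We prove both results by one
short argument, including the asymptotics of mean and variance with
their periodic oscillations, and convergence of all moments. Beyond
basic probability and analysis, we use only the bounded differences
inequality and Blackwell's renewal theorem; there is no Poissonization.

For compressed binary search trees, convergence of higher moments was
conjectured by Janson. We also give an integral formula for the
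asymptotic variance in that model.
\end{abstract}

\maketitle

\section{Introduction}

Fix a full binary tree $t$, and let $N_t(T)$ be the number of fringe
trees of $T$ equal to $t$. The main results of Janson \cite{J} are
central limit theorems for this count in the random Patricia trie
$\hTR_n$ \cite[Theorem 3.1]{J}, partly due to Ischebeck \cite{I}, and in
the compressed binary search tree $\hBST_n$ \cite[Theorem 5.1]{J}.
The purpose of this paper is to give direct proofs; the two results are
Theorems \ref{TP} and \ref{TB} below.

For Patricia tries, the proofs in \cite{I,J} rest on the general theorem
in \cite{Jtries}. That theorem is proved first for a Poisson number of
strings, with moment bounds obtained by induction from a Rosenthal
inequality. It is then transferred to fixed $n$ by a conditional limit
theorem of Nerman, which requires the count to be written as a
difference of increasing functionals. Another approach to tries, going
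back to Jacquet and R\'egnier \cite{JR}, estimates Poisson generating
functions in the complex plane. For the binary search tree (BST),
\cite{J} applies a theorem of Holmgren and Janson \cite{HJ}, which is
derived by truncation from a joint limit theorem for finitely many
subtree counts. See \cite{D91,D02,FGM,HN,W} for other proofs of related
results, and \cite{HIJ} for laws of large numbers in general split trees.

Our proof is an instance of Pittel's principle \cite{P} that a recursion
and a nearly linear mean and variance should force a normal limit.
The closest earlier arguments use the contraction method, see Neininger
and R\"uschendorf \cite{NR} and Hwang and Neininger \cite{HN}.
In particular, Fuchs and Lee \cite{FL} obtain central limit theorems for
tries and Patricia tries from the expansions of mean and variance given
by analytic depoissonization in \cite{FHZ}.

The simplification comes from the fact that copies of $t$ are disjoint.
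Hence one string, or one key, changes the count by at most a constant,
and every central moment has at most the right order before any limit
theorem is proved (Lemma \ref{Lconc}). With this bound in hand, the
contraction step is a few lines with characteristic functions, it needs
only the first order asymptotics of the variance, and convergence of
moments is automatic (Lemma \ref{Lclt}). Disjointness also lets us find
the variance for a trie with exactly $n$ strings from one Taylor
expansion, \eqref{Q} below. The price is generality: the theorems in
\cite{Jtries,HJ} cover many functionals that we do not treat.

\begin{remark}
Several ingredients are borrowed. The distance between characteristic
functions in Lemma \ref{Lclt} is a known tool for the classical central
limit theorem \cite{GJT,O}. Concentration inequalities were applied to
tries by Devroye \cite{D05}. Lemma \ref{Llow} adapts the conditioning
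argument used for the BST in \cite{J}, Lemma \ref{Lren} is the renewal
argument of \cite{Jren}, and the Mellin transforms are evaluated as in
\cite{I,J}. Direct expansions of multinomial covariances are familiar
from occupancy problems, see e.g.\ \cite{HwJ}. We prove everything that
we need from these sources.
\end{remark}

\section{Preliminaries}

\subsection{Notation}
Trees are finite, rooted and binary, with left and right children
distinguished. A tree is \emph{full} if no node has outdegree 1, and
$\bullet$ is the tree with one node. The \emph{fringe tree} $T^v$
consists of the node $v$ and its descendants, and $T^*$ is $T^v$ for a
uniformly random $v\in T$. Suppressing the nodes of outdegree 1 in $T$
gives a full tree $\widehat T$ with the same leaves, the
\emph{compression} of $T$.

The full tree $t$ is fixed, and $m$ is its number of leaves. Constants
may depend on $t$ and on the parameter $p$ below. Limits are as
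$n\to\infty$ unless we say otherwise.

\subsection{Tries}
Fix $p\in(0,1)$, and let $q:=1-p$ and $H:=-p\log p-q\log q$. The trie of
no strings is empty, and the trie of one string is $\bullet$. The trie
of two or more distinct infinite binary strings has a root whose left
and right branches are the tries of the strings beginning with 0 and 1,
respectively, with the first letter removed. Let $\TR_n$ be the trie of
$n$ strings in which all letters are independent and equal 1 with
probability $p$. Its compression $\hTR_n$ is the \emph{Patricia trie}.
Since $N_\bullet(\hTR_n)=n$, we always assume $m\ge2$ for tries.

For a finite string $\alpha$, let $P(\alpha)$ be the probability that a
random string has prefix $\alpha$. Summing over each length separately,
we get
\begin{equation}\label{geo}
\sum_{\alpha\ne\emptyset}P(\alpha)^k=\frac{p^k+q^k}{1-p^k-q^k}<\infty,
\qquad k\ge2.
\end{equation}
The case $\log p/\log q\in\mathbb Q$ is called \emph{periodic}, and then
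$d$ is the largest number such that $\log p,\log q\in d\mathbb Z$.
The remaining case is \emph{aperiodic}.

\subsection{Binary search trees}
We construct the random BST $\BST_n$ as in \cite{D91}. Give the keys
$1,\dots,n$ independent uniform labels $U_1,\dots,U_n\in[0,1]$, breaking
ties by the order of the keys. The key with the smallest label is the
root, and the two branches are built in the same way from the smaller
and the larger keys. The keys of a fringe tree form an interval, and
$[i,j]$ is such an interval if and only if $U_{i-1}$ and $U_{j+1}$ are
smaller than all of $U_i,\dots,U_j$, where $U_0=U_{n+1}:=-1$.

\subsection{Fringe trees of compressed trees}
Call a node $v\in T$ \emph{good} if its outdegree is not 1 and $T^v$
compresses to $t$. Then $N_t(\widehat T)$ is the number of good nodes
of $T$. Moreover,
\begin{equation}\label{anti}
\text{if $T^v$ has at least $m$ leaves, then no proper ancestor of $v$
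is good,}
\end{equation}
because such an ancestor has either outdegree 1 or more than $m$ leaves
below it. In particular, the fringe trees at good nodes are disjoint.

Let $T_n$ stand for either $\TR_n$ or $\BST_n$, and put
\[
X_n:=N_t(\widehat T_n),\qquad \mu_n:=\E X_n,\qquad v_n:=\Var X_n,
\]
with $X_0:=0$. For $n\ge2$, let $L=L_n$ and $R=R_n$ be the numbers of
strings or keys sent to the left and right branch. For the trie,
$L\sim\operatorname{Bin}(n,q)$ and $R=n-L$. For the BST, $L$ is uniform
on $\{0,\dots,n-1\}$ and $R=n-1-L$. Given $(L,R)$, the branches are
independent copies of $T_L$ and $T_R$. Thus
\begin{equation}\label{rec}
X_n=X'+X''+W_n,
\end{equation}
where $X'$ and $X''$ are conditionally independent copies of $X_L$ and
$X_R$, and $W_n$ is the indicator that the root is good. Note that
\begin{equation}\label{theta}
n^{-5/4}\E\bigl(L^{5/4}+R^{5/4}\bigr)\to\theta<1,
\end{equation}
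with $\theta=p^{5/4}+q^{5/4}$ for the trie and $\theta=8/9$ for the BST.

\section{Three lemmas for both models}

The bounded differences inequality \cite{McD} states that if $F$ is a
function of $n$ independent random elements, and changing one of them
changes $F$ by at most $c$, then
$\P(|F-\E F|\ge x)\le2e^{-2x^2/(c^2n)}$ for $x>0$.

\begin{lemma}\label{Lconc}
We have $\P(|X_n-\mu_n|\ge x)\le 2e^{-2x^2/(9n)}$ for $x>0$.
Hence $\E|X_n-\mu_n|^r=O(n^{r/2})$ for every $r>0$.
\end{lemma}

\begin{proof}
For the trie, $X_n=\sum_\alpha I_\alpha$ a.s., where $I_\alpha$ is the
indicator that exactly $m$ of the strings have prefix $\alpha$, and that
their tails after $\alpha$ are distinct and form a trie with a good
root. If $I_\alpha=1$, then each proper extension of $\alpha$ is a
prefix of fewer than $m$ strings. So every infinite string has at most
one prefix $\alpha$ with $I_\alpha=1$. Replacing one string by another
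affects only the terms where $\alpha$ is a prefix of one of the two, and
these terms have sum in $[0,2]$ both before and after.

For the BST, $X_n=\sum_{i\le j}I_{ij}$, where $I_{ij}$ is the indicator
that $[i,j]$ is the key set of a fringe tree with a good root. Changing
$U_k$ affects only the terms where $[i,j]$ meets $\{k-1,k,k+1\}$.
By disjointness, these terms have sum in $[0,3]$ both before and after.
In both models we may thus take $c=3$.
\end{proof}

Write \eqref{rec} as $X_n=Z_n+D_n+W_n$, where $D_n:=\mu_L+\mu_R$ and
$Z_n:=(X'-\mu_L)+(X''-\mu_R)$. Given $(L,R)$, the variable $Z_n$ has mean
0 and variance $v_L+v_R$. Since $0\le W_n\le1$ and $v_n=O(n)$, we have
$\Var(X_n-W_n)=v_n+O(\sqrt n)$, and therefore
\begin{equation}\label{total}
v_n=\E(v_L+v_R)+\Var D_n+O(\sqrt n).
\end{equation}

\begin{lemma}\label{Lclt}
Suppose that $v_n=\Omega(n)$ and
\begin{equation}\label{add}
\E|v_L+v_R-v_n|=o(n).
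\end{equation}
Then $(X_n-\mu_n)/\sqrt{v_n}\dto N(0,1)$, with convergence of all
moments.
\end{lemma}

\begin{proof}
By \eqref{total} and \eqref{add}, $\Var D_n=o(n)$, and so
$\E|X_n-\mu_n-Z_n|=o(\sqrt n)$. For $u>0$, let
\[
\chi_n(u):=\E e^{\ii u(X_n-\mu_n)},\qquad
\delta_n(u):=\bigl|\chi_n(u)-e^{-v_nu^2/2}\bigr|.
\]
The functions $e^{\ii x}$ and $e^{-x^2/2}$ are 1-Lipschitz, so
\begin{align*}
\bigl|\chi_n(u)-\E[\chi_L(u)\chi_R(u)]\bigr|
 &\le u\E|X_n-\mu_n-Z_n|,\\
\bigl|e^{-v_nu^2/2}-\E[e^{-v_Lu^2/2}e^{-v_Ru^2/2}]\bigr|
 &\le u\E|v_L+v_R-v_n|^{1/2}.
\end{align*}
Since $|ab-a'b'|\le|a-a'|+|b-b'|$ in the unit disc, there is a sequence
$\eta_n\to0$ such that, for all $u>0$,
\begin{equation}\label{large}
\delta_n(u)\le\E[\delta_L(u)+\delta_R(u)]+\eta_nu\sqrt n.
\end{equation}
Also, $X_n-\mu_n$ and $N(0,v_n)$ have the same first two moments, so
Taylor's formula and Lemma \ref{Lconc} give, for all $n$ and $u>0$,
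\begin{equation}\label{small}
\delta_n(u)\le C(u\sqrt n)^3.
\end{equation}

Let $\Delta_n:=\sup_{u>0}u^{-5/2}\delta_n(u)$. By \eqref{small} and
$\delta_n\le2$, every $\Delta_n$ is finite, and so is
$K:=\limsup n^{-5/4}\Delta_n$. Fix $\eps>0$. Using \eqref{small} when
$u\sqrt n\le\eps$ and \eqref{large} otherwise, we obtain
\[
\Delta_n\le\E(\Delta_L+\Delta_R)
 +\bigl(C\eps^{1/2}+\eta_n\eps^{-3/2}\bigr)n^{5/4}.
\]
Since $\Delta_k\le(K+\eps)k^{5/4}+C_\eps$ for all $k$, it follows by
\eqref{theta} that $K\le\theta(K+\eps)+C\eps^{1/2}$. Letting $\eps\to0$
gives $K\le\theta K$, and thus $K=0$. Hence
$\delta_n(x/\sqrt{v_n})\le x^{5/2}v_n^{-5/4}\Delta_n\to0$ for each
$x>0$, which proves convergence in distribution. All moments of
$(X_n-\mu_n)/\sqrt{v_n}$ are bounded by Lemma \ref{Lconc}, so they
converge too.
\end{proof}

The last lemma reduces the condition $v_n=\Omega(n)$ to a bound on a
mean in the uncompressed tree.

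\begin{lemma}\label{Llow}
There are a full tree $\tau\ne\bullet$ and a constant $c>0$ such that
$v_n\ge c\E N_\tau(T_n)$ for all $n$.
\end{lemma}

\begin{proof}
If $m\ge3$, let $\tau:=t$ and let $\tau'$ be another full tree with $m$
leaves. If $m=2$, let $\tau$ and $\tau'$ be full trees with four leaves
that contain one and two copies of $t$. If $m=1$ (BST only), let $\tau$
be the full tree and $\tau'$ a path, both with three nodes. In each
case, $\tau$ and $\tau'$ have equally many nodes, at least $m$ leaves,
and different numbers of good nodes, and both are possible values of
$T_k$ for the same $k$.

Call $v\in T$ a \emph{site} if $T^v\in\{\tau,\tau'\}$. The fringe trees
at sites are disjoint, and exchanging $\tau$ and $\tau'$ at a site
preserves the set of sites. Call two trees equivalent if they differ by
such exchanges. The probability $\P(T_n=T)$ is a product of splitting
probabilities over the nodes of $T$, so replacing one $\tau$ by $\tau'$
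multiplies it by the constant $\P(T_k=\tau')/\P(T_k=\tau)$. Hence, given
the equivalence class of $T_n$, the sites choose between $\tau$ and
$\tau'$ independently, with fixed positive probabilities.
By \eqref{anti}, no proper ancestor of a site is good, so the number of
good nodes outside the fringe trees at the sites is constant on the
class. The conditional variance of $X_n$ is therefore a positive
constant times the number of sites, and its expectation is at most $v_n$.
\end{proof}

\section{Patricia tries}

Let $\pi_t$ be the probability that the root of $\TR_m$ is good; thus
$\pi_t\ge\P(\TR_m=t)>0$. For $\lambda>0$ define
\begin{gather}
f_\sE(\lambda):=\frac{\pi_t}{m!}\lambda^me^{-\lambda},\qquad
f_\sC(\lambda):=(m-\lambda)f_\sE(\lambda),\label{fE}\\
f_\sV(\lambda):=f_\sE(\lambda)-f_\sE(\lambda)^2
 -2f_\sE(\lambda)\sum_{\gamma\ne\emptyset}f_\sE(\lambda P(\gamma)).
 \label{fV}
\end{gather}
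By \eqref{geo}, the series converges locally uniformly and is
$O(\lambda^m)$. Write
$f^*(s):=\int_0^\infty f(\lambda)\lambda^{s-1}\dd\lambda$ for the Mellin
transform. For $\sX=\sE,\sV,\sC$, let $\psi_\sX(x):=f_\sX^*(-1)$ in the
aperiodic case, and in the periodic case
\begin{equation}\label{psi}
\psi_\sX(x):=\sum_{k\in\mathbb Z}
 f_\sX^*\Bigl(-1-\frac{2\pi\ii k}d\Bigr)e^{2\pi\ii kx/d}.
\end{equation}

\begin{theorem}[Janson \cite{J}, partly Ischebeck \cite{I}]\label{TP}
Let $t$ be a full binary tree with $m\ge2$ leaves. Then
$\Var N_t(\hTR_n)=\Theta(n)$, and
\begin{equation}\label{tp}
\frac{N_t(\hTR_n)-\E N_t(\hTR_n)}{\sqrt{\Var N_t(\hTR_n)}}\dto N(0,1)
\end{equation}
with convergence of all moments. Furthermore,
\begin{align}
\E N_t(\hTR_n)/n&=H^{-1}\psi_\sE(\log n)+o(1),\label{tpE}\\
\Var N_t(\hTR_n)/n&=H^{-1}\psi_\sV(\log n)
 -H^{-2}\psi_\sC(\log n)^2+o(1).\label{tpV}
\end{align}
The series \eqref{psi} converge absolutely, and for
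$\operatorname{Re}s>-m$,
\begin{align}
f_\sE^*(s)&=\frac{\pi_t}{m!}\Gamma(m+s),\qquad
f_\sC^*(s)=-sf_\sE^*(s),\label{ME}\\
f_\sV^*(s)&=\frac{\pi_t}{m!}\Gamma(m+s)
 -\frac{\pi_t^2}{m!^2}2^{-2m-s}\Gamma(2m+s)\notag\\
&\qquad-\frac{2\pi_t^2}{m!^2}\sum_{k=0}^\infty(-1)^k
 \frac{\Gamma(2m+s+k)}{k!}\,
 \frac{p^{m+k}+q^{m+k}}{1-p^{m+k}-q^{m+k}}.\label{MV}
\end{align}
In particular, in the aperiodic case \eqref{tpE}--\eqref{tpV} hold with
the constants $\psi_\sE=\psi_\sC=\pi_t/(m(m-1))$ and
$\psi_\sV=f_\sV^*(-1)$.
\end{theorem}

We will express the mean and variance by sums
$S_n[f]:=\sum_\alpha f(nP(\alpha))$ over all finite strings. These are
handled by Blackwell's theorem \cite[Section XI.1]{F}: if $\nu$ is the
renewal measure of a random walk with positive steps of mean $H$, then
$\nu(x,x+a]\to a/H$ as $x\to\infty$ for every $a>0$ when the step
distribution is non-arithmetic, and $\nu\{jd\}\to d/H$ as $j\to\infty$
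when it is arithmetic with span $d$.

\begin{lemma}\label{Lren}
Let $f$ be continuous on $(0,\infty)$ with
$f(\lambda)=O(\min(\lambda^2,1))$. Then
\begin{equation}\label{ren}
S_n[f]=nH^{-1}\psi_f(\log n)+o(n),
\end{equation}
where $\psi_f=f^*(-1)$ in the aperiodic case, while in the periodic case
$\psi_f$ is continuous and $d$-periodic with Fourier coefficients
$f^*(-1-2\pi\ii k/d)$. If $f>0$, then $\inf\psi_f>0$.
\end{lemma}

\begin{proof}
Let $h(x):=e^{-x}f(e^x)=O(e^{-|x|})$. Define $\psi_f:=\int_{\mathbb R}h$
in the aperiodic case and $\psi_f(x):=d\sum_{j\in\mathbb Z}h(x-jd)$ in
the periodic case. This function has the stated properties, since
$\int_{\mathbb R}h(x)e^{-\ii yx}\dd x=f^*(-1-\ii y)$.

Let $\nu$ be the sum over $\alpha$ of point masses $P(\alpha)$ at
$-\log P(\alpha)$. This is the renewal measure for steps $-\log p$ and
$-\log q$ taken with probabilities $p$ and $q$, and
\[
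S_n[f]/n=\int h(\log n-y)\,\nu(\mathrm dy).
\]
The steps are bounded below, so $\sup_x\nu[x,x+1]<\infty$, and the range
$|y-\log n|>A$ contributes $O(e^{-A})$ uniformly in $n$. On the remaining
range, Blackwell's theorem and the continuity of $h$ let us replace
$\nu$, with error $o(1)$, by $H^{-1}\dd y$ in the aperiodic case and by
masses $d/H$ on $d\mathbb Z$ in the periodic case. Letting $A\to\infty$
gives \eqref{ren}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TP}]
\emph{Step 1: A Taylor expansion.}
For fixed $k\ge1$, uniformly for $n\ge4k$ and $0\le a\le n$,
\begin{align}
Q_k(a)&:=\Bigl(1-\frac an\Bigr)^{n-k}
 \prod_{j=0}^{k-1}\Bigl(1-\frac jn\Bigr)\notag\\
&\phantom:=e^{-a}\Bigl(1-\frac{(a-k)^2-k}{2n}\Bigr)
 +O\bigl(n^{-2}e^{-a/2}\bigr).\label{Q}
\end{align}
Indeed, for $a\le\sqrt n$ this follows by exponentiating
\[
\log Q_k(a)=-a-\frac{(a-k)^2-k}{2n}+O\Bigl(\frac{1+a^3}{n^2}\Bigr).
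\]
For $a>\sqrt n$, both $Q_k(a)$ and the main term in \eqref{Q} are
$O(e^{-3a/4})$, which is $O(n^{-2}e^{-a/2})$.

\smallskip
\emph{Step 2: Mean and variance.}
Recall that $X_n=\sum_\alpha I_\alpha$. Write $a:=nP(\alpha)$,
$b:=nP(\beta)$, $\kappa:=\pi_t/m!$ and
$w(\lambda):=\lambda^me^{-\lambda/2}$. Then $f_\sE$ and $f_\sC$ are
$O(w)$, and $S_n[w]=O(n)$ by Lemma \ref{Lren}. The number of strings with
prefix $\alpha$ is binomial, and their tails are independent random
strings, so
\begin{equation}\label{EI}
\E I_\alpha=\kappa a^mQ_m(a)=f_\sE(a)+O(w(a)/n).
\end{equation}
Summing over $\alpha$ gives
\begin{equation}\label{mean}
\mu_n=S_n[f_\sE]+O(1).
\end{equation}

Write $\alpha\sim\beta$ if one of the two strings is a prefix of the
other, allowing $\alpha=\beta$. If $\alpha\not\sim\beta$, then
$a+b\le n$, and the multinomial distribution gives
$\E I_\alpha I_\beta=\kappa^2a^mb^mQ_{2m}(a+b)$. By \eqref{Q},
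\[
Q_{2m}(a+b)-Q_m(a)Q_m(b)
=-e^{-a-b}\frac{(a-m)(b-m)}n+O\bigl(n^{-2}e^{-(a+b)/2}\bigr),
\]
and hence
\begin{equation}\label{cov1}
\Cov(I_\alpha,I_\beta)+\frac{f_\sC(a)f_\sC(b)}n
=O\Bigl(\frac{w(a)w(b)}{n^2}\Bigr).
\end{equation}
If $\alpha\sim\beta$, then $I_\alpha I_\beta=0$ unless $\alpha=\beta$,
and \eqref{EI} gives instead
\begin{multline}\label{cov2}
\Cov(I_\alpha,I_\beta)+\frac{f_\sC(a)f_\sC(b)}n\\
=\boldsymbol1\{\alpha=\beta\}\E I_\alpha-f_\sE(a)f_\sE(b)
 +O\Bigl(\frac{w(a)w(b)}n\Bigr).
\end{multline}
We sum over all ordered pairs $(\alpha,\beta)$. The errors in
\eqref{cov1} add up to $O(n^{-2}S_n[w]^2)=O(1)$. The errors in
\eqref{cov2} also add up to $O(1)$, since by \eqref{geo} and
Lemma \ref{Lren},
\[
\sum_{\alpha\sim\beta}w(a)w(b)
\le2\sum_\alpha w(a)\sum_\gamma(aP(\gamma))^m
=O\bigl(S_n[\lambda^mw(\lambda)]\bigr)=O(n).
\]
The main terms on the right of \eqref{cov2} add up to $S_n[f_\sV]+O(1)$,
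by \eqref{mean} and \eqref{fV}. Consequently,
\begin{equation}\label{var}
v_n=S_n[f_\sV]-\frac1nS_n[f_\sC]^2+O(1).
\end{equation}
By Lemma \ref{Lren}, \eqref{mean} and \eqref{var} yield \eqref{tpE} and
\eqref{tpV} with $\psi_{f_\sX}$ in place of $\psi_\sX$.

\smallskip
\emph{Step 3: Mellin transforms.}
The Gamma integral gives \eqref{ME}. It also shows that
$f_\sE(\lambda)f_\sE(x\lambda)$ has the transform
$\kappa^2x^m(1+x)^{-2m-s}\Gamma(2m+s)$, and so
\begin{equation}\label{MV2}
f_\sV^*(s)=f_\sE^*(s)-\kappa^2\Gamma(2m+s)\Bigl(2^{-2m-s}
 +2\sum_{\gamma\ne\emptyset}\frac{P(\gamma)^m}{(1+P(\gamma))^{2m+s}}\Bigr).
\end{equation}
Expanding $(1+P(\gamma))^{-2m-s}$ by the binomial series and using
\eqref{geo} gives \eqref{MV}; the double series converges absolutely
because $P(\gamma)\le\max(p,q)<1$. The Gamma function decays
exponentially on vertical lines, so \eqref{ME} and \eqref{MV2} show that
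the series \eqref{psi} converge absolutely. Thus $\psi_{f_\sX}=\psi_\sX$.

\smallskip
\emph{Step 4: Normality.}
Let the tree $\tau$ in Lemma \ref{Llow} have $k\ge2$ leaves.
The calculation \eqref{EI}--\eqref{mean}, with $k$ and $\P(\TR_k=\tau)$
in place of $m$ and $\pi_t$, gives
$\E N_\tau(\TR_n)=c'S_n[\lambda^ke^{-\lambda}]+O(1)$ with $c'>0$.
This is $\Omega(n)$ by Lemma \ref{Lren}, and so $v_n=\Theta(n)$.

By \eqref{tpV}, $v_n=n\sigma^2(\log n)+o(n)$, where the function
$\sigma^2$ is bounded, uniformly continuous, and invariant under
translation by $\log p$ and $\log q$. Since $L/n\pto q$ and $R/n\pto p$,
both $v_L/n-q\sigma^2(\log n)$ and $v_R/n-p\sigma^2(\log n)$ tend to 0 in
probability. Bounded convergence gives \eqref{add}, and Lemma \ref{Lclt}
completes the proof.
\end{proof}

\begin{remark}
In \cite{J}, the functions $f_\sX$ are defined from a trie with
$N\sim\operatorname{Po}(\lambda)$ strings. If $X$ counts its good nodes
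and $W$ indicates a good root, they are $f_\sE=\E W$, $f_\sC=\Cov(W,N)$
and $f_\sV=2\Cov(W,X)-\Var W$. This agrees with \eqref{fE}--\eqref{fV},
since $WN=mW$, $WX=W$ and $\E X=\sum_\gamma f_\sE(\lambda P(\gamma))$.
\end{remark}

\section{Compressed binary search trees}

Let $a_k$ be the probability that the root of $\BST_k$ is good, and put
\begin{equation}\label{beta}
\hb_t:=\sum_{k=1}^\infty\frac{2a_k}{(k+1)(k+2)}.
\end{equation}
Then $\hb_t>0$, because $a_{2m-1}\ge\P(\BST_{2m-1}=t)>0$. The next
theorem is \cite[Theorem 5.1]{J}, except that convergence of moments of
order greater than two is a conjecture there.

\begin{theorem}\label{TB}
For every full binary tree $t$ there is a constant $\hg_t>0$ such that
\begin{equation}\label{tb}
\frac{N_t(\hBST_n)-n\hb_t}{\sqrt n}\dto N(0,\hg_t^2),
\end{equation}
with convergence of all moments. Hence $N_t(\hBST_n)/n\pto\hb_t$.
Moreover, the numbers $\frac32\hb_t$ form a probability distribution on
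the full binary trees, and
\begin{equation}\label{tbq}
\P(\hBST_n^*=t\mid\hBST_n)\pto\tfrac32\hb_t,\qquad
\P(\hBST_n^*=t)\to\tfrac32\hb_t.
\end{equation}
\end{theorem}

\begin{proof}
We use the standard Quicksort recurrence: if $x_0=0$ and
$x_n=\frac2n\sum_{k<n}x_k+b_n$ for $n\ge1$, then
\begin{equation}\label{qs}
x_n=b_n+(n+1)\sum_{k=1}^{n-1}\frac{2b_k}{(k+1)(k+2)}.
\end{equation}
Indeed, $y_n:=\sum_{k<n}x_k/(n(n+1))$ satisfies
$y_{n+1}-y_n=b_n/((n+1)(n+2))$.

By \eqref{rec}, the means $\mu_n$ satisfy the recurrence with
$b_n=a_n\in[0,1]$. Thus $\mu_n=n\hb_t+O(1)$. Since $L+R=n-1$, it follows
that $\Var D_n=O(1)$. By \eqref{total}, the variances $v_n$ then satisfy
the recurrence with $b_n=O(\sqrt n)$, and so
$v_n=n\hg_t^2+O(\sqrt n)$ for some $\hg_t\ge0$. This implies
\eqref{add}. If the tree $\tau$ in Lemma \ref{Llow} has $k$ nodes, then
\eqref{qs} with $b_n=\P(\BST_n=\tau)$ gives
\[
\E N_\tau(\BST_n)=\frac{2(n+1)\P(\BST_k=\tau)}{(k+1)(k+2)},\qquad n>k,
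\]
and hence $\hg_t>0$. Now Lemma \ref{Lclt} yields \eqref{tb} with all
moments.

We have $\hb_\bullet=\frac13$, and $\hBST_n$ has $2N_\bullet(\hBST_n)-1$
nodes. Therefore
\[
\P(\hBST_n^*=t\mid\hBST_n)
=\frac{N_t(\hBST_n)}{2N_\bullet(\hBST_n)-1}\pto\tfrac32\hb_t,
\]
and bounded convergence gives the second part of \eqref{tbq}. Finally,
the sum of $a_k$ over all $t$ is the probability that the root of
$\BST_k$ does not have outdegree 1. This is 1 for $k=1$ and $1-2/k$ for
$k\ge2$, so
\[
\sum_t\hb_t=1-\sum_{k=2}^\infty\frac4{k(k+1)(k+2)}=\frac23.\qedhere
\]
\end{proof}

\subsection{Computing $\hg_t^2$}
This subsection is not needed for the proofs above. The asymptotic
variance is given in \cite{HJ} as a limit of double sums over trees, and
\cite[Problem 5.4]{J} asks how to compute it. Generating functions of the
kind used in \cite{FGM} reduce it to an integral. Let
\[
g(x):=\sum_{k=1}^\infty ka_kx^{k-1},\qquad
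B(x):=\int_0^x(1-y)^2g(y)\dd y.
\]
Since $a_k$ is at most the probability that $\BST_k$ has $m$ leaves, it
decays exponentially by Lemma \ref{Lconc} applied to $\bullet$. Thus $g$
and $B$ are analytic in a disc of radius greater than 1, and
$B(1)=\hb_t$ by \eqref{beta}.

\begin{theorem}\label{Tvar}
For every full binary tree $t$,
\begin{equation}\label{gamma}
\hg_t^2=\hb_t+\hb_t^2-4\int_0^1(1-y)g(y)B(y)\dd y.
\end{equation}
\end{theorem}

\begin{proof}
Let $M(x):=\sum_n\mu_nx^n$ and $F(x):=\sum_n\E[X_n(X_n-1)]x^n$.
If $W_n=1$ in \eqref{rec}, then $X'=X''=0$. Hence always
$X_n(X_n-1)=(X'+X'')(X'+X''-1)$, and for $|x|<1$ we obtain
\[
M'=\frac{2M}{1-x}+g,\qquad F'=\frac{2F}{1-x}+2M^2,\qquad M(0)=F(0)=0.
\]
As differentiation confirms, the solution is $(1-x)^2M(x)=B(x)$ and
\[
(1-x)^2F(x)=\frac{2B(x)^2}{1-x}-4\int_0^x(1-y)g(y)B(y)\dd y.
\]
Let $J$ be the integral in \eqref{gamma}. Near $x=1$ we have
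$B(x)=\hb_t+O(|1-x|^3)$, and the last integral is $J+O(|1-x|^2)$.
So, up to functions analytic in a disc of radius greater than 1,
$M$ equals $\hb_t(1-x)^{-2}$ and $F$ equals
$2\hb_t^2(1-x)^{-3}-4J(1-x)^{-2}$. Taking coefficients, with
exponentially small errors,
\[
v_n=\E[X_n(X_n-1)]+\mu_n-\mu_n^2=(n+1)(\hb_t+\hb_t^2-4J)+o(1).\qedhere
\]
\end{proof}

\begin{remark}
For $t=\bullet$ we have $g=1$, and \eqref{gamma} gives
$\frac13+\frac19-\frac25=\frac2{45}$, the value found in \cite{D91}.
If $t$ has branches $t_{\mathsf L}$ and $t_{\mathsf R}$, then
$g=G_{t_{\mathsf L}}G_{t_{\mathsf R}}$, where $G_{t_{\mathsf L}}$ and
$G_{t_{\mathsf R}}$ are the exponential polynomials computed recursively
in \cite[Section 5.1]{J}. The integral in \eqref{gamma} is thus
elementary for each $t$.
\end{remark}

\end{document}
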